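\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{ethm}{Theorem}[section]
\newtheorem{ecor}[ethm]{Corollary}
\newtheorem{eprop}[ethm]{Proposition}
\newtheorem{elem}[ethm]{Lemma}
\theoremstyle{remark}
\newtheorem{erem}[ethm]{Remark}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\ent}[2]{\mathbf{Ent}_{#1}\!\left(#2\right)}
\newcommand{\var}[2]{\mathbf{Var}_{#1}\!\left(#2\right)}
\newcommand{\PAR}[1]{\left(#1\right)}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\sl An elementary proof of the modified logarithmic\\
Sobolev inequality in null curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the modified logarithmic Sobolev inequality of
Gentil, Guillin and Miclo. It needs no growth condition and yields universal
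constants. Let $\Phi$ be any even convex function on $\dR$ such that
$\Phi(0)=0$ and $\mu_\Phi(dx)=e^{-\Phi(x)}dx/Z_\Phi$ is a probability measure.
Then, for all $\kappa\geq1$ and all smooth $f\geq0$ with $\int f^2d\mu_\Phi=1$,
\[
\ent{\mu_\Phi}{f^2}\leq(38+14\log\kappa)\,\var{\mu_\Phi}{f}
+\int_{f^2\geq\kappa}\Phi^*\PAR{36\frac{f'}{f}}f^2d\mu_\Phi .
\]
The proof compares two consecutive slices of $f$, using only the fundamental
theorem of calculus and the inequalities of Markov and Young.
\end{abstract}

\section{Introduction}

For a probability measure $\mu$ on $\dR$ and $f\in L^2(\mu)$, write
\[
\ent{\mu}{f^2}=\int f^2\log\frac{f^2}{\int f^2d\mu}\,d\mu,
\qquad
\var{\mu}{f}=\int f^2d\mu-\PAR{\int f\,d\mu}^2 .
\]
The logarithmic Sobolev inequality of Gross~\cite{gross} bounds
$\ent{\mu}{f^2}$ by a multiple of $\int f'^2d\mu$. It holds for the Gaussian
measure, and fails as soon as the tails of $\mu$ are heavier than Gaussian.
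For such measures one keeps the entropy and gives more weight to the large
values of $f'/f$. This was done by Bobkov and Ledoux~\cite{bobkov-ledoux} for
the exponential measure, and by Gentil, Guillin and Miclo~\cite{ggm05} for the
densities proportional to $e^{-|x|^\alpha}$, $1<\alpha<2$.

\medskip

In~\cite{ggm07}, Gentil, Guillin and Miclo went on to treat the probability
measures
\[
\mu_\Phi(dx)=\frac1{Z_\Phi}e^{-\Phi(x)}dx,
\]
where $\Phi$ is an even convex function of class $\mathcal C^2$ for which
there are $M>0$ and $0<\e\leq1/2$ with $\Phi(M)>0$ and
\begin{equation}
\tag{\bf H}
\forall x\geq M,\qquad(1+\e)\Phi(x)\leq x\Phi'(x)\leq(2-\e)\Phi(x).
\end{equation}
Let $\Phi^*(y)=\sup_{x\in\dR}\{xy-\Phi(x)\}$ and, given $B,D>0$, let
\[
H_\Phi(y)=
\begin{cases}
\Phi^*(By)&\text{if }|y|>D,\\
y^2&\text{if }|y|\leq D.
\end{cases}
\]
As in~\cite{ggm07}, \emph{smooth} means locally absolutely continuous. The
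purpose of this note is to give a simpler proof of their main theorem.

\begin{ethm}[\cite{ggm07}]
\label{theo-ls}
Under $(\bf H)$, there are constants $A,A',B,D,\kappa>0$ such that every smooth
$f\geq0$ with $\int f^2d\mu_\Phi=1$ satisfies
\begin{equation}
\label{eq-theo}
\ent{\mu_\Phi}{f^2}\leq A\,\var{\mu_\Phi}{f}
+A'\int_{f^2\geq\kappa}H_\Phi\PAR{\frac{f'}{f}}f^2d\mu_\Phi .
\end{equation}
\end{ethm}

\begin{ecor}[\cite{ggm07}]
\label{cor-ls}
Under $(\bf H)$, there are constants $A,B,D>0$ such that every smooth $f>0$ in
$L^2(\mu_\Phi)$ satisfies
\[
\ent{\mu_\Phi}{f^2}\leq A\int H_\Phi\PAR{\frac{f'}{f}}f^2d\mu_\Phi .
\]
\end{ecor}

We obtain~\eqref{eq-theo} with $A'=1$, $B=36$, any prescribed $\kappa>0$ and any
large enough $D$. It follows in a few lines from the next statement, in which
$(\bf H)$ plays no role and $\Phi^*$ may take the value $+\infty$.

\begin{ethm}
\label{theo-gen}
Let $\Phi:\dR\to\dR$ be even and convex, with $\Phi(0)=0$ and
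$\int e^{-\Phi}dx<\infty$. For every $\kappa\geq1$ and every smooth $f\geq0$
with $\int f^2d\mu_\Phi=1$,
\begin{equation}
\label{eq-gen}
\ent{\mu_\Phi}{f^2}\leq(38+14\log\kappa)\,\var{\mu_\Phi}{f}
+\int_{f^2\geq\kappa}\Phi^*\PAR{36\frac{f'}{f}}f^2d\mu_\Phi .
\end{equation}
\end{ethm}

Section~\ref{sec-lsi} contains the proofs of both theorems, and uses no result
from the literature. The idea is to cut the line into the slices
$\{e^k\leq f^2<e^{k+1}\}$. To reach one slice, $f$ has to cross the previous
one. As a consequence, the mass of $f^2\mu_\Phi$ is at least halved from each
slice to the next, up to an error paid for by the last term of~\eqref{eq-gen}.
So the contribution of the high slices to the entropy is controlled by that
term and by the mass of a single slice, and this mass is at most a multiple of
the variance. Section~\ref{sec-app} contains the proof of the corollary and two
remarks.

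\medskip

Let us end the introduction by comparing with earlier proofs. The original one
separates large and small entropy, and applies a different weighted Hardy
inequality in each case. Barthe and Roberto~\cite{barthe-roberto} recover
Corollary~\ref{cor-ls} from a criterion of Hardy type, valid also for measures
which are not log-concave. It involves capacities which must then be estimated.
The shortest earlier route known to us has two stages. One first proves a
defective inequality, with $\int f^2d\mu_\Phi$ in place of the variance, by
isoperimetry and rearrangement (Kolesnikov~\cite{kolesnikov}), by the
Pr\'ekopa-Leindler inequality (Gentil~\cite{gentil}) or by mass transport
(Barthe and Kolesnikov~\cite{barthe-kolesnikov}). One then removes the defect by
the truncation method of~\cite[Section~2.2]{barthe-kolesnikov}, which requires
a polynomial growth condition on $H_\Phi$. The proof below has a single stage,
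and needs none of these tools.

Several of its ingredients are borrowed. Slicing at geometric levels, together
with Markov's inequality, is used in~\cite[Section~2]{barthe-roberto}, where the
method is credited to Miclo and Roberto. Deriving an entropy bound from the
isoperimetry of level sets goes back to Ledoux~\cite{ledoux}, and combining this
with Young's inequality is the idea of~\cite{kolesnikov}; these two papers
and~\cite{barthe-roberto} are the closest to ours. Our crossing
estimate~\eqref{eq-cross} is a crude form of Bobkov's isoperimetric theorem on
the line~\cite{bobkov96}. Lemma~\ref{lem-tail} is the classical monotonicity of
the hazard rate, and Lemma~\ref{lem-small} is a version
of~\cite[Lemma~2.5]{barthe-kolesnikov}. What we add is the recursion of
Lemma~\ref{lem-rec}. There, Young's inequality is applied at a point which
depends only on the height of the slice. Its error term is thus a multiple of
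the mass of that slice, and no defect ever appears.

\section{Proof of the inequality (Theorems~\ref{theo-ls} and~\ref{theo-gen})}
\label{sec-lsi}

Until the proof of Theorem~\ref{theo-ls}, $\Phi$ and $f$ are as in
Theorem~\ref{theo-gen}. We write $\mu=\mu_\Phi$ and $p=e^{-\Phi}/Z_\Phi$. The
density $p$ is positive, continuous, even and non-increasing on $[0,\infty)$,
and $\Phi^*\geq-\Phi(0)=0$. Define $N$ by
\[
e^{-N(x)}=\mu\big(\{y:|y|\geq x\}\big)=2\int_x^\infty p(y)\,dy,\qquad x\geq0 .
\]
It is an increasing $\mathcal C^1$ bijection of $[0,\infty)$, and $N'=2p\,e^{N}$.

\begin{elem}
\label{lem-tail}
If $0\leq r\leq\rho$, then $\Phi(r)\leq N(r)\leq rN'(\rho)$.
\end{elem}

\begin{proof}
Since $\Phi$ is convex, $1/N'(x)=\int_0^\infty e^{\Phi(x)-\Phi(x+y)}dy$ is
non-increasing in $x$. Hence $N(r)=\int_0^rN'\leq rN'(\rho)$, and
$e^{N(r)-\Phi(r)}=N'(r)/N'(0)\geq1$.
\end{proof}

\subsection{Large values}

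For integers $k\geq1$, set
\[
S_k=\{e^k\leq f^2<e^{k+1}\},\qquad
m_k=\int_{S_k}f^2d\mu,\qquad
w_k=\int_{S_k}\Phi^*\PAR{36\frac{f'}{f}}f^2d\mu .
\]

\begin{elem}
\label{lem-rec}
For every $k\geq1$, we have $2(k+1)\,m_{k+1}\leq(k+1)\,m_k+w_k$.
\end{elem}

\begin{proof}
Let $F=\{f^2\geq e^{k+1}\}$. We may assume $\mu(F)>0$, as otherwise
$m_{k+1}=0$. Define $r$ and $\rho$ by
\[
N(r)=k+1,\qquad e^{-N(\rho)}=\mu(F).
\]
Markov's inequality gives $\mu(F)\leq e^{-(k+1)}$, so $r\leq\rho$.

The interval $I=[-\rho,\rho]$ contains a point where $f^2<e^k$, because
$\mu(I)\geq1-e^{-2}>e^{-1}\geq\mu(f^2\geq e^k)$. It also meets $F$. Otherwise
the closed set $F$ would lie in $\{|y|\geq\rho'\}$ for some $\rho'>\rho$, a set
of measure less than $\mu(F)$. By continuity, $I\cap S_k$ therefore contains an
open interval at whose ends $f^2$ takes the values $e^k$ and $e^{k+1}$. On $I$
we have $p\geq p(\rho)=N'(\rho)\mu(F)/2$, so that
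\begin{equation}
\label{eq-cross}
\int_{S_k}2f|f'|\,d\mu\;\geq\;\big(e^{k+1}-e^k\big)\frac{N'(\rho)\mu(F)}{2}
\;\geq\;\frac{N'(\rho)}{9}\,m_{k+1}.
\end{equation}
The last step uses $m_{k+1}\leq e^{k+2}\mu(F)$ and $2e^2/(e-1)<9$.

By Lemma~\ref{lem-tail}, $\Phi(r)\leq k+1\leq rN'(\rho)$.
Multiplying~\eqref{eq-cross} by $18r$ and applying Young's inequality
$r|y|\leq\Phi(r)+\Phi^*(y)$, we get
\[
2(k+1)\,m_{k+1}\leq\int_{S_k}r\left|36\frac{f'}{f}\right|f^2d\mu
\leq\Phi(r)\,m_k+w_k\leq(k+1)\,m_k+w_k .\qedhere
\]
\end{proof}

\begin{eprop}
\label{prop-large}
For every integer $j\geq1$,
\[
\int_{f^2\geq e}f^2\log f^2\,d\mu\leq2(j+1)\int_{f^2\geq e}f^2d\mu
+\sum_{k\geq j}w_k .
\]
\end{eprop}

\begin{proof}
Sum Lemma~\ref{lem-rec} over $j\leq k\leq n$, subtract the finite quantity
$\sum_{j<k\leq n}(k+1)m_k$ from both sides, and let $n\to\infty$. This gives
\[
\sum_{k>j}(k-1)\,m_k\leq(j+1)\,m_j+\sum_{k\geq j}w_k .
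\]
On $S_k$ we have $\log f^2\leq k+1\leq(j+1)+(k-1)\mathbf 1_{k>j}$. Hence
\[
\int_{f^2\geq e}f^2\log f^2\,d\mu
\leq(j+1)\sum_{k\geq1}m_k+\sum_{k>j}(k-1)\,m_k
\leq2(j+1)\sum_{k\geq1}m_k+\sum_{k\geq j}w_k .\qedhere
\]
\end{proof}

\subsection{Small values}

\begin{elem}
\label{lem-small}
We have
\[
\int_{f^2\geq e}f^2d\mu\leq7\,\var{\mu}{f}
\qquad\text{and}\qquad
\ent{\mu}{f^2}\leq10\,\var{\mu}{f}+\int_{f^2\geq e}f^2\log f^2\,d\mu .
\]
\end{elem}

\begin{proof}
Let $a=\int f\,d\mu\in[0,1]$. Where $f^2\geq e$, we have
$f-a\geq(1-e^{-1/2})f\geq f/\sqrt7$, which proves the first bound. For the
second, write $\ent{\mu}{f^2}=\int(f^2\log f^2-f^2+1)\,d\mu$. Where $f^2\geq e$,
the integrand is at most $f^2\log f^2$. Elsewhere, since $\log f\leq f-1$, it
is at most $(2f+1)(f-1)^2\leq5(f-1)^2$. Finally,
$\int(f-1)^2d\mu=2(1-a)\leq2(1-a^2)=2\,\var{\mu}{f}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{theo-gen}}]
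Take $j=\lfloor\log\kappa\rfloor+1$. By Lemma~\ref{lem-small} and
Proposition~\ref{prop-large},
\[
\ent{\mu}{f^2}\leq\big(10+14(j+1)\big)\var{\mu}{f}+\sum_{k\geq j}w_k .
\]
As $j+1\leq2+\log\kappa$, $e^j\geq\kappa$ and $\Phi^*\geq0$, this
implies~\eqref{eq-gen}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{theo-ls}}]
By $(\bf H)$, $\Phi(x)/x^{1+\e}$ is positive and non-decreasing on $[M,\infty)$.
So $\Phi^*$ is finite; it is also even, non-decreasing on $[0,\infty)$ and
unbounded. Take $B=36$ and any $D>0$ with $\Phi^*(36D)\geq0$. Then
$H_\Phi\geq0$, so it is enough to prove~\eqref{eq-theo} for $\kappa\geq e$.

The potential $\Phi_0=\Phi-\Phi(0)$ defines the same measure as $\Phi$, and
$\Phi_0^*=\Phi^*+\Phi(0)$. Considering $|y|>D$ and $|y|\leq D$ in turn, we see
that
\[
\forall y\in\dR,\qquad\Phi_0^*(36y)\leq H_\Phi(y)+c,
\qquad\text{where }c=\Phi^*(36D)+|\Phi(0)| .
\]
Apply Theorem~\ref{theo-gen} to $\Phi_0$, and bound
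$c\int_{f^2\geq\kappa}f^2d\mu_\Phi$ by Lemma~\ref{lem-small}. This
gives~\eqref{eq-theo} with $A=38+14\log\kappa+7c$ and $A'=1$.
\end{proof}

\section{Consequences and remarks}
\label{sec-app}

The upper bound in $(\bf H)$ has not been used so far. It serves only to absorb
the variance. We recall that every log-concave probability measure $\mu$ on
$\dR$ satisfies a Poincar\'e inequality: there is $C_P<\infty$ such that
$\var{\mu}{f}\leq C_P\int f'^2d\mu$ for all smooth $f\in L^2(\mu)$,
see~\cite{bobkov99}.

\begin{proof}[\textbf{Proof of Corollary~\ref{cor-ls}}]
By $(\bf H)$, $\Phi(x)/x^{2}$ is non-increasing on $[M,\infty)$. Hence
$\Phi(x)\leq b(1+x^2)$ on $\dR$ for some $b>0$, and $\Phi^*(y)\geq y^2/(4b)-b$.
For $B=36$ and $D$ large enough, there is therefore a constant $C$ with
$y^2\leq CH_\Phi(y)$ for all $y$. The Poincar\'e inequality then gives
$\var{\mu_\Phi}{f}\leq C_PC\int H_\Phi(f'/f)f^2d\mu_\Phi$. By homogeneity we may
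assume $\int f^2d\mu_\Phi=1$, and~\eqref{eq-theo} concludes the proof.
\end{proof}

\begin{erem}
Theorem~\ref{theo-gen} covers the two limiting cases excluded by $(\bf H)$. For
$\Phi(x)=x^2/2$, combined with the Poincar\'e inequality, it gives the
inequality of Gross. For $\Phi(x)=|x|$, the function $\Phi^*$ vanishes on
$[-1,1]$, and we get in the same way
$\ent{\mu_\Phi}{f^2}\leq38\,C_P\int f'^2d\mu_\Phi$ whenever $|f'/f|\leq1/36$.
This is the inequality of~\cite{bobkov-ledoux}, with worse constants.
\end{erem}

\begin{erem}
The coefficient of the variance in~\eqref{eq-gen} has the right order in
$\kappa$. Let $1<t<\kappa$ and $f_n(x)=\sqrt t\,\min\{1,n(x-x_n)_+\}$, where
$x_n$ is chosen so that $\int f_n^2d\mu_\Phi=1$. The set $\{f_n^2\geq\kappa\}$
is empty and $\var{\mu_\Phi}{f_n}\leq1$, while $\ent{\mu_\Phi}{f_n^2}\to\log t$.
So this coefficient cannot be smaller than $\log\kappa$.
\end{erem}

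\end{document}
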